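\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vb}{\bar v}

\title{When tastes are known, cheaper search raises prices and large markets collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consumers know their valuations for $n$ products, see one or a few prices for free and pay to see the others. If valuations are unbounded and all search costs are positive, then in every equilibrium the probability of trade tends to zero as $n$ grows. With log-concave valuations, firms in a large market charge a prohibitive regular price and hold rare sales near the monopoly price. A greater search cost then lowers the mean price one for one and raises both trade and consumer surplus. For every finite $n$, if one price is free and demand is convex at the monopoly price, the symmetric equilibrium is unique among mixed strategies and uses at most two prices. Its mean price strictly decreases in the search cost until it reaches the monopoly level.
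\end{abstract}

A driver whose insurance is about to expire receives a renewal quote. She already has an opinion of the other insurers, but must fill in a form to see what each would charge.\footnote{\cite{honka2014} estimates a model of price search in this market.}
One might expect her to gain when more insurers enter or the forms become shorter. This paper shows that both changes can hurt her, and that with enough firms she almost never buys.

In the model, consumers know how much they value each product. They see a few prices at no cost and may learn the others one at a time. A consumer who pays to visit a firm would have accepted somewhat more than its lowest price, so she can be held up. Price cuts are therefore disciplined only by the consumers who see the price for free. With many firms, these are a small part of each firm's potential clientele.

Hold-up pushes prices up until a firm would rather abandon the high price and serve the consumers who see its price for free. From then on firms mix between a regular price and a sale price. Consumers expect the sales, so the firm cannot raise its regular price further without losing visitors. In equilibrium the expected discount equals the search cost. Costlier search thus makes sales more frequent.

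There are three results. Theorem~\ref{thm:main} solves the market with one free price and any number of firms, for log-concave valuations with convex demand at the monopoly price. The mean price falls in the search cost, and does so more than one for one when there are sales. Theorem~\ref{thm:collapse} shows that trade vanishes as the number of firms grows. It covers all equilibria, any fixed number of free prices and any distribution of positive search costs, and it needs no shape restriction on the unbounded valuation distribution. Theorem~\ref{thm:large} finds the leading terms of prices, trade and surplus in every equilibrium of a large market with unbounded log-concave valuations.

The starting point is \cite{heinsalu2020}, who shows that hold-up of switchers makes prices fall in the search cost. That paper treats two possibly asymmetric firms and pure prices, under conditions on the slope of the valuation density. It argues informally that more firms behave similarly and that welfare falls in the search cost. For symmetric firms, the price result survives here as a statement about the mean price. However, a symmetric pure equilibrium can fail to exist with three firms, and the welfare conclusion is reversed in large markets. The observation that consumers who know their tastes make demand less elastic is due to \cite{ar2000}.

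In \cite{diamond1971}, any positive search cost yields the monopoly price. Standard remedies are product differentiation \citep{wolinsky1986,ar1999} and consumers who compare two or more quotes \citep{bj1983}. In the Wolinsky model, tastes are discovered by searching, and \cite{li2026} proves that a unique symmetric pure equilibrium exists under log-concavity. Theorem~\ref{thm:collapse} shows that when tastes are known, both remedies together leave an outcome worse than monopoly. Markets are known to unravel when even the first price is costly to see \citep{stiglitz1979}. Here every consumer sees prices for free and trade is positive for each $n$. It is entry that destroys it.

\cite{ghj2017} obtain a regular price above the monopoly level, sales, and prices that fall in the search cost. Their mechanism is vertical: retailers search among manufacturers. Prices can also fall in the search cost when they are advertised \citep{cdk2018,hmp2018}, when consumers buy several goods \citep{zhou2014}, or when those with high search costs leave the market \citep{msw2017}. None of these features is needed below.

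Section~\ref{sec:model} sets up the market and Section~\ref{sec:results} proves the three theorems. Section~\ref{sec:ext} examines the assumptions and Section~\ref{sec:disc} draws implications.

\section{Horizontally differentiated oligopoly}
\label{sec:model}

Firms $i=1,\dots,n$ simultaneously choose prices $P_i\ge0$, possibly at random. Prices and valuations are measured net of a common marginal cost. A unit mass of consumers have unit demands and an outside option of zero. Each privately knows her valuations $v_1,\dots,v_n$. These are independent with cdf $F$, density $f$ and survival function $S=1-F$. Throughout, $f$ is bounded, $xf(x)\to0$ as $x\to\infty$, $S(0)>0$ and $\E v_i^+<\infty$.

Each consumer sees for free the prices of $k$ \emph{initial firms}, drawn uniformly at random, where $1\le k<n$. She can learn further prices sequentially at cost $s>0$ each, and can buy at any price she has seen. The cost $s$ may vary across consumers according to a distribution $\Lambda$ on $(0,\infty)$. Valuations, initial firms and search costs are independent. The case $n=2$, $k=1$ with a common $s$ is the symmetric version of \cite{heinsalu2020}.

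In equilibrium, firms maximise expected profit and consumers search optimally given the firms' strategies. An unexpected price at one firm does not change beliefs about the others. Let $Q$ denote the probability that a consumer buys, and let $CS$ denote consumer surplus net of search costs.

Some results assume that $f$ is log-concave. In that case $F$ and $S$ are log-concave and the hazard rate $h=f/S$ is nondecreasing \citep{bb2005}. Also, $f$ has exponentially decaying tails. The function $qS(q)$ then has a unique maximiser, the \emph{monopoly price} $p_M$, with value $\pi_M$. For $x>p_M$ in the support, $xh(x)>1$. It follows that
\begin{equation}\label{dec}
\text{for each } u\ge0,\quad xS(x+u)\text{ strictly decreases in } x\ge p_M \text{ where it is positive.}
\end{equation}

\section{Demand, profit and comparative statics}
\label{sec:results}

Consumers' decisions come first. Define the \emph{reservation price} $r_i(s)$ of firm $i$ by
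\begin{equation}\label{res}
\E\,(r_i(s)-P_i)^+=s .
\end{equation}
By \cite{weitzman1979}, a consumer learns prices in decreasing order of $v_i-r_i(s)$. She stops when her best available payoff exceeds all remaining indices. This rule has a static description \citep{kww2016,armstrong2017,cdk2018}. Let the \emph{effective price} $e_i$ be $P_i$ for an initial firm and $\max\{P_i,r_i(s)\}$ for any other firm. The consumer buys from the firm with the largest $v_i-e_i$ if this is positive, and
\[
CS=\E\max_i\,(v_i-e_i)^+ .
\]
The purchase rule holds for every price realisation, so it also applies after a deviation, with the reservation prices unchanged. Ties have probability zero.

Let $U_i$ and $V_i$ be distributed as $\max_{j\ne i}(v_j-e_j)^+$ conditional on $i$ being, respectively not being, an initial firm. Demand for firm $i$ at price $q$, multiplied by $n/k$, is
\begin{equation}\label{D}
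d_i(q)=\E S(q+U_i)+\frac{n-k}{k}\,\E S\big(\max\{q,r_i(s)\}+V_i\big).
\end{equation}
The second term counts the \emph{switchers}, who pay to learn the firm's price. A single firm's demand and profit are scaled by $n/k$ from now on, so $Q=\frac kn\sum_i\E d_i(P_i)$.

Put $\bar f(x)=\sup_{y\ge x}f(y)$ and $\varphi(x)=\sup_{y\ge x}yf(y)$. The function $\varphi$ is bounded, nonincreasing and tends to zero. The first lemma gives existence and a bound that expresses hold-up.

\begin{lemma}\label{lem:holdup}
A symmetric equilibrium exists. In any equilibrium, if $q$ is in the support of $P_i$ and $q<r_i(s)$ for $\Lambda$-almost all $s$, then
\begin{equation}\label{holdup}
d_i(q)\le q\,\E\bar f(q+U_i)\le\E\varphi(q+U_i).
\end{equation}
In particular, \eqref{holdup} holds at the lowest price in the support.
\end{lemma}

\begin{proof}
A small price $q_0>0$ earns at least $q_0\Pr(v_1-q_0>\max\{0,v_2,\dots,v_n\})>0$, whatever the strategies. Price $q$ earns at most $\frac nk qS(q)$, which tends to zero. So prices above some $K$ are never optimal.

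On distributions over $[0,K]$, the solution of \eqref{res} is weakly continuous. By dominated convergence, profit is jointly continuous in the firm's price and in the common strategy that rivals play and consumers expect. The correspondence from this strategy to the set of optimal price distributions has a closed graph and nonempty convex values. It has a fixed point by \cite{glicksberg1952}.

Profit is continuous in $q$, so every price in the support is optimal. For $\Delta>0$, optimality and \eqref{D} give
\[
d_i(q+\Delta)\le q\,\frac{d_i(q)-d_i(q+\Delta)}{\Delta}
\le q\,\E\bar f(q+U_i)+q\,\frac nk\,\bar f(0)\Pr\big(r_i(s)<q+\Delta\big).
\]
Let $\Delta\to0$. Finally, \eqref{res} implies that $r_i(s)$ exceeds the lowest price by at least $s$.
\end{proof}

The next four lemmas and Theorem~\ref{thm:main} concern symmetric equilibria under the following condition.

\medskip\noindent\textbf{Condition C.} \emph{One price is free ($k=1$) and the search cost $s$ is common. The density $f$ is log-concave. It is positive and continuously differentiable on an open interval $(\underline v,\vb)$ with $\vb\le\infty$, and zero elsewhere. The monopoly price lies in this interval and $f'(p_M)\le0$.}
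\medskip

The last requirement says that monopoly demand is weakly convex at $p_M$. Uniform valuations on $[0,1]$ and exponential valuations qualify. So do normal valuations whose mean is at most $\sqrt{\pi/2}$ standard deviations. Under Condition C, $p_Mh(p_M)=1$, the function $\psi=-f'/f$ is nondecreasing, and $0\le\psi\le h$ on $[p_M,\vb)$. Write $r$ for the common reservation price and $P$ for the random equilibrium price.

\begin{lemma}\label{lem:range}
The support of $P$ lies in $[p_M,r]$. If $r<\vb$, it lies in $(p_M,r]$.
\end{lemma}

\begin{proof}
Let $q$ be the lowest price, and consider a consumer whose initial firm charges $q$. She buys from that firm with probability equal to the first term of $d_i(q)$. She buys elsewhere with probability at most the second term. Indeed, that term sums the chances of $n-1$ sellers, each with effective price $r$, against an initial firm that charges $P\ge q$. She certainly buys if she values her initial firm above $q$. By \eqref{holdup},
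\[
S(q)\le d_i(q)\le q\bar f(q).
\]
If $q<p_M$, then $\bar f(q)=\sup_{q\le y\le p_M}h(y)S(y)\le S(q)/p_M$, a contradiction. So $q\ge p_M$.

If $r<\vb$, then she sometimes buys despite valuing her initial firm below $q$. Thus $S(q)<qf(q)$, which means $q>p_M$. Finally, profit is positive, and by \eqref{dec} and \eqref{D} it strictly decreases above $r$ while positive.
\end{proof}

Lemma~\ref{lem:range} and \eqref{res} give $\E P=r-s$. Let $G=F^{n-1}$ have density $g$, let $Y\sim G$ and put $U=(Y-r)^+$. For $p_M\le q\le r<\vb$, profit is $R(q)+bq$, where
\begin{equation}\label{ab}
R(q)=q\,a(q,r),\qquad a(q,r)=\E S(q+U),\qquad b=\int_r^{\vb}\E F(y-r+P)\,dG(y).
\end{equation}
Here $R$ is revenue from initial consumers and $b$ is the mass of switchers. The mass of marginal consumers is $m(q,r)=\E f(q+U)=-\partial a/\partial q$. It is continuous for $q\le r$. It is continuously differentiable for $q<r$, because $g$ is bounded and $f'$ is integrable on $[p_M,\vb)$.

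\begin{lemma}\label{lem:shape}
On $[p_M,r]$, the function $R$ is first strictly concave and then strictly convex, where either part may be empty. Hence, for any constant $b$, a maximiser of $R(q)+bq$ on $[p_M,r]$ at which the derivative is zero is the smallest maximiser.
\end{lemma}

\begin{proof}
Let $\Psi(q)=-\E f'(q+U)/m(q,r)\ge0$. Since $R''=m\,(q\Psi-2)$, it suffices to show that $\Psi$ is nondecreasing on $[p_M,r)$.

Fix $q<q'$ and put $\lambda=\Psi(q)$. This is a weighted average of $\psi(q+U)$, so $\psi(x)=\lambda$ for some $x\in[q,\vb)$. If $q'\ge x$, then $\Psi(q')\ge\psi(q')\ge\lambda$.

Suppose $q'<x$. Let $\chi=f'+\lambda f=(\lambda-\psi)f$, extended by zero beyond $\vb$. It is nonnegative and nonincreasing on $[p_M,x]$ and nonpositive above $x$. For $w\in[x-q',x-q]$,
\[
\frac{\E\chi(x-w+U)}{G(r+w)}
=\E\big[\chi(x-(w-U))\,\big|\,U\le w\big]
+\int_0^\infty\chi(x+z)\,\frac{g(r+w+z)}{G(r+w)}\,dz .
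\]
Because $G$ is log-concave, the probability
\[
\Pr(w-U\ge z\mid U\le w)=\mathbf 1_{\{z\le w\}}\,\frac{G(r+w-z)}{G(r+w)}
\]
is nondecreasing in $w$ for each $z\ge 0$. So the first term is nondecreasing in $w$. The second term is too, because $(g/G)(r+w+z)$ and $G(r+w+z)/G(r+w)$ are both nonincreasing in $w$, and $\chi(x+z)\le0$. The left side is zero at $w=x-q$. It is therefore nonpositive at $w=x-q'$, which says $\Psi(q')\ge\lambda$.

For the last claim, a function cannot be strictly convex immediately to the left of a stationary maximum. So $R(q)+bq$ is strictly concave, and thus strictly increasing, up to that point.
\end{proof}

The next lemma finds the most tempting discount from $r$. For $0<t\le r-p_M$, put
\begin{equation}\label{B}
A(t,r)=a(r-t,r)-a(r,r),\qquad
B(t,r)=\frac{R(r-t)-R(r)}{t}=\frac{(r-t)A(t,r)}{t}-a(r,r),
\end{equation}
and let $B(0,r)=-R'(r)$. A firm prefers $r-t$ to $r$ exactly when its mass of switchers is below $B(t,r)$.

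\begin{lemma}\label{lem:tau}
For $r\in(p_M,\vb)$, the function $B(\cdot,r)$ has a unique maximiser $\tau(r)$ on $[0,r-p_M]$. The function $\tau$ is continuous and nondecreasing.
\end{lemma}

\begin{proof}
Let $b^\circ=\max_tB(t,r)$. Then $r$ maximises $R(q)+b^\circ q$ on $[p_M,r]$. So does $r-t$ for each maximiser $t$ of $B$, with zero derivative unless $r-t=p_M$. Lemma~\ref{lem:shape} gives uniqueness, and the maximum theorem gives continuity.

With $X=\max\{Y,r\}$, we have $A=\E[F(X)-F(X-t)]$. Therefore
\begin{equation}\label{Ar}
\frac{\partial A}{\partial r}=-G(r)\,[f(r-t)-f(r)],
\end{equation}
and
\[
\frac{\partial}{\partial r}\log\frac{(r-t)A}{t}
=\frac1{r-t}-G(r)\,\frac{\int_{r-t}^r\psi(q)f(q)\,dq}{\int_{r-t}^r m(q,r)\,dq}.
\]
By log-concavity, $m(q,r)/f(q)$ is nonincreasing in $q$, so $\psi f/m$ is nondecreasing. The ratio of integrals is thus nonincreasing in $t$. Hence $\log[B(t,r)+a(r,r)]$ has increasing differences in $(t,r)$, including at $t=0$ by continuity. The feasible interval grows with $r$, so the unique maximiser is nondecreasing.
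\end{proof}

Uniqueness of equilibrium rests on the following inequality.

\begin{lemma}\label{lem:key}
Let $p_M\le q<r<\vb$, let $P$ be any random price in $[q,r]$, and define $a=a(q,r)$ and $b$ by \eqref{ab}. If $qh(q)\le1+b/a$, then
\begin{equation}\label{key}
G(r)\,q\,h(q)\le\frac{a}{S(q)}+\frac{g(r)\,\E F(P)}{f(q)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $z=F(r)$, $G=G(r)=z^{n-1}$ and $x=a/S(q)$. Since $S$ is log-concave and $a(r,r)=(1-z^n)/n$,
\begin{equation}\label{x}
x\ge\frac{a(r,r)}{S(r)}=\frac{1+z+\dots+z^{n-1}}{n}.
\end{equation}
The inequality of arithmetic and geometric means gives $x^2\ge G$. Dropping the largest term from the average gives $x\ge z(1-G)/[(n-1)(1-z)]$. Thus
\[
\frac{G(1-G)}{x}\le(n-1)z^{n-2}(1-z)=\frac{g(r)}{h(r)}\le\frac{g(r)}{h(q)} .
\]
Since $F$ is concave above $p_M$,
\[
b=(1-G)\,\E F(P)+\E[F(P+U)-F(P)]\le(1-G)\,\E F(P)+S(q)-a .
\]
Combining these bounds,
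\[
Gqh(q)\le\frac{G(a+b)}{a}\le\frac Gx+\frac{G(1-G)\,\E F(P)}{xS(q)}\le x+\frac{g(r)\,\E F(P)}{f(q)}.\qedhere
\]
\end{proof}

The first main result describes the equilibrium for every number of firms and every search cost.

\begin{thm}\label{thm:main}
Under Condition C, for each $n\ge2$ and $s>0$ there is exactly one symmetric equilibrium, pure or mixed. There is a threshold $s^*\in[0,\vb-p_M)$ with the following properties.
\begin{enumerate}
\item[(i)] If $s<s^*$, each firm mixes between the regular price $r$ and one sale price in $(p_M,r)$. As $s$ increases, the regular price strictly falls and the probability of a sale strictly rises. The mean price $r-s$ falls more than one for one.
\item[(ii)] If $s^*\le s<\vb-p_M$, firms charge a single price above $p_M$. It strictly decreases in $s$ and tends to $p_M$ as $s\to\vb-p_M$.
\item[(iii)] If $s\ge\vb-p_M$, nobody switches and firms charge $p_M$.
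\end{enumerate}
The mean price is continuous and strictly decreasing on $(0,\vb-p_M)$.
\end{thm}

\begin{proof}
If $r\ge\vb$, nobody switches, so the price is $p_M$ and $r=p_M+s$. Lemma~\ref{lem:range} gives $r\ge p_M+s$ in any case. Hence $r\ge\vb$ if and only if $s\ge\vb-p_M$, which proves (iii). Assume $s<\vb-p_M$ from here on.

\emph{Step 1: reduction to one equation.}
For $r\in(p_M+s,\vb)$, let $t=\max\{s,\tau(r)\}$ and $q=r-t$. Let the candidate price $P$ equal $q$ with probability $s/t$ and $r$ otherwise. With $b$ computed from \eqref{ab}, define
\[
Z(r,s)=\begin{cases}-R'(r-s)-b&\text{if }\tau(r)\le s,\\ B(\tau(r),r)-b&\text{if }\tau(r)\ge s.\end{cases}
\]
When $\tau(r)=s$, the two formulas agree by the first-order condition for $\tau$. So $Z$ is continuous.

Consider any symmetric equilibrium. By Lemmas~\ref{lem:range} and~\ref{lem:shape}, its support contains exactly one price $q<r$, and $r>p_M+s$. If $r$ is also optimal, then $b=\max_tB(t,r)$ and $\tau(r)=r-q\ge s$.

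If $r$ is not optimal, then $P=q=r-s$ and $b=-R'(q)<b^\circ=\max_tB(t,r)$. The price $q$ is optimal with $b$ switchers and $r-\tau(r)$ is optimal with $b^\circ$ switchers. Adding the two optimality inequalities gives $r-\tau(r)\ge q$, that is, $\tau(r)\le s$. In both cases the equilibrium is the candidate for $r$, and $Z(r,s)=0$.

\emph{Step 2: $Z(\cdot,s)$ is strictly increasing near each of its zeros.}
At a zero, either $q=p_M$ and $qh(q)=1$, or $qm=a+b$. Since $m\ge h(q)a$, Lemma~\ref{lem:key} applies in both cases. Write $G$ and $g$ for $G(r)$ and $g(r)$.

Where $\tau(r)\le s$, we have $q=r-s$ and
\begin{equation}\label{pure}
Z=q\,m(q,r)-1+G(r)F(q).
\end{equation}
The derivative of this expression in $r$ at fixed $s$ is $m+qGf'(q)+gF(q)+Gf(q)$. By $\psi\le h$ and \eqref{key},
\[
-qGf'(q)\le h(q)a+gF(q)\le m+gF(q).
\]
So the derivative is at least $Gf(q)>0$.

Where $\tau(r)\ge s$, we have $Z=\zeta(\tau(r),r)$ with
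\begin{gather}
\zeta(t,r)=\frac{(r-t)A(t,r)}{t}-\big(1-F(r)^n\big)+\frac{s\,J(t,r)}{t},\label{mixed}\\
J(t,r)=\int_r^{\vb}[F(y)-F(y-t)]\,dG(y).\notag
\end{gather}
By \eqref{Ar}, at fixed $t$,
\[
t\,\frac{\partial\zeta}{\partial r}=A-qG\,[f(q)-f(r)]+tGf(r)+tg\,\E F(P).
\]
Let $\Delta=F(r)-F(q)$. Monotonicity of $h$ gives $f(q)-f(r)\le h(q)\Delta$. Monotonicity of $f$ gives $\Delta\le tf(q)$. The inequality in \eqref{x} gives $A\ge a\Delta/S(q)$. Multiplying \eqref{key} by $\Delta$ therefore yields
\[
qG\,[f(q)-f(r)]\le A+tg\,\E F(P).
\]
So $\partial\zeta/\partial r\ge Gf(r)>0$ at the zero. For $r_1<r_2$ in this region and close to the zero,
\[
\zeta(\tau(r_2),r_2)\ge\zeta(\tau(r_1),r_2)>\zeta(\tau(r_1),r_1).
\]
The first inequality holds because $\tau(r_2)\ge\tau(r_1)$ maximises the first term of \eqref{mixed}, while $J/t$ is nondecreasing in $t$ by concavity of $F$. The second uses continuity of $\tau$ and of $\partial\zeta/\partial r$. The two regions are intervals because $\tau$ is monotone, so Step 2 is proved.

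A continuous function that is strictly increasing near each zero has at most one zero. By Lemma~\ref{lem:holdup} and Step 1, $Z(\cdot,s)$ has exactly one, denoted $r(s)$, and the symmetric equilibrium is unique. Moreover, $Z$ is negative to the left of $r(s)$ and positive to the right. This makes $r(s)$ continuous.

\emph{Step 3: comparative statics.}
The equilibrium is mixed exactly when $\tau(r(s))>s$. Take such an $s$ and any $s'<s$. By \eqref{mixed}, $Z(r(s),s')<0$. So $r(s')>r(s)$ and $\tau(r(s'))\ge\tau(r(s))>s'$. Thus the equilibrium is mixed on an interval $(0,s^*)$, possibly empty. On this interval $r$ strictly decreases and the sale probability $s/\tau(r(s))$ strictly increases. For $s'<s<s^*$ we have $s<\tau(r(s'))\le r(s')-p_M$, so $s^*<\vb-p_M$. This proves (i).

For $s\ge s^*$, the price $p$ solves $p\,m(p,p+s)-1+G(p+s)F(p)=0$. By Step 2, the left side has a positive derivative in $p$ at the solution. Its derivative in $s$ is also positive, since $m$ is nondecreasing in $r$ and $g(r)F(p)>0$. The implicit function theorem gives $dp/ds<0$. If $\vb<\infty$, the limit follows from $p_M<p<\vb-s$. If $\vb=\infty$, the equation tends to $pf(p)=S(p)$ as $s\to\infty$. This proves (ii).
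\end{proof}

Sales arise when revenue from initial consumers is convex at high prices. A firm then does best by choosing one of its two clienteles. It either extracts the reservation price from the switchers or cuts its price deeply for the initial consumers. When search is costlier, the regular price must fall and sales must become more frequent to keep switchers coming.

With uniform valuations, $R$ is concave and $s^*=0$ for all $n$. With $S(x)=e^{-x}$, we have $s^*>0$ for every $n\ge3$. To see this, note that $m=a$ is proportional to $e^{-q}$. A pure price must satisfy the second-order condition $p\le2$. But its first-order condition $p=(a+b)/a$ forces $p\to n$ as $s\to0$.

The effects are large even with three firms. In the exponential case with $n=3$ and $s\to0$, the first-order and indifference conditions become
\[
(q-1)e^{-q}=2e^{-r},\qquad q^2e^{-q}=3re^{-r}.
\]
Their solution with $q\in(1,2)$ is $q\approx1.71$ and $r\approx2.75$. The table compares this limit with free and with prohibitively costly search, rounded to two decimals.
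\begin{center}
\begin{tabular}{lccccc}
\hline
Search cost&Mean price&Trade&$CS$&Industry profit&Total surplus\\
\hline
$s=0$&1.00&0.75&0.92&0.75&1.66\\
$s\to0$&2.75&0.18&0.19&0.50&0.68\\
$s\to\infty$&1.00&0.37&0.37&0.37&0.74\\
\hline
\end{tabular}
\end{center}
Almost free search yields half as much trade as no search at all. The next subsection shows where this leads as firms are added.

\subsection{Comparative statics in the number of firms}

Condition C and symmetry of the equilibrium are now dropped.

\begin{thm}\label{thm:collapse}
Suppose $S(x)>0$ for all $x$. Fix any $k\ge1$ and any distribution $\Lambda$ of positive search costs. Along every sequence of equilibria with $n\to\infty$, the probability of trade $Q$ tends to zero.
\end{thm}

\begin{proof}
Let $q_i$ be the lowest price of firm $i$. Demand is nonincreasing, so by Lemma~\ref{lem:holdup},
\begin{equation}\label{sales}
\E d_i(P_i)\le d_i(q_i)\le\E\varphi(q_i+U_i)\le\varphi(0).
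\end{equation}
Fix $\delta>0$ and $K>0$. Call firm $i$ \emph{cheap} if $r_i(\delta)\le K$.

\emph{The number of cheap firms is bounded.}
By \eqref{res}, a cheap firm $j$ has $\Pr(P_j\le K)\ge\delta/K$, and therefore $r_j(s)\le K+sK/\delta$ for every $s$. Condition on a consumer's search cost and initial firms. For each $u\ge0$, the cheap firms then independently offer $v_j-e_j>u$, each with probability at least
\[
(\delta/K)\,S(u+K+sK/\delta)>0 .
\]
Suppose their number tends to infinity along a subsequence. Then $Q\to1$, and $U_i\to\infty$ in probability, uniformly in $i$. But \eqref{sales} then gives $Q\le\frac kn\sum_i\E\varphi(U_i)\to0$, a contradiction. So the number is bounded, and by \eqref{sales} cheap firms contribute $o(1)$ to $Q$.

\emph{The other firms sell little.}
Suppose $r_i(\delta)>K$. If $q_i\ge\sqrt K$, then \eqref{sales} bounds the firm's sales by $\varphi(\sqrt K)$. If $q_i<\sqrt K$, then optimality of $q_i$ gives
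\[
Kd_i(K)\le q_id_i(q_i)\le\sqrt K\,\varphi(0).
\]
Switchers with $s\ge\delta$ are no more numerous at any price than at price $K$, because $K<r_i(s)$. Their mass is thus at most $\varphi(0)/\sqrt K$. Also, \eqref{res} gives $\Pr(P_i\le K/2)\le2\delta/K$. So sales to initial consumers are at most $S(K/2)+2\delta/K$.

Bound the purchases of consumers with $s<\delta$ by their mass. Then
\[
\limsup_{n\to\infty}Q\le\Lambda((0,\delta))+k\left[\varphi(\sqrt K)+\frac{\varphi(0)}{\sqrt K}+S(K/2)+\frac{2\delta}{K}\right].
\]
Let $K\to\infty$ and then $\delta\to0$.
\end{proof}

If many firms were even occasionally cheap, every consumer would find an excellent match. Hardly anyone would then be marginal among a firm's initial consumers, so nothing would restrain hold-up. Prices must rise until good matches are no longer worth searching for.

Log-concavity makes the description exact. Let $\rho_n>p_M$ solve
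\[
n\,\rho_nS(\rho_n)=k\,\pi_M .
\]
Then $\rho_n\to\infty$, like $\ln n$ for standard exponential valuations and like $\sqrt{2\ln n}$ for standard normal ones. Let $C(x)=\int_x^\infty S(y)\,dy$, so that $C(p_M)$ is consumer surplus under monopoly. Let $\mu=\lim_{x\to\infty}1/h(x)\in[0,\infty)$.

\begin{thm}\label{thm:large}
Let $f$ be log-concave with $S(x)>0$ for all $x$. Fix $k\ge1$ and a common search cost $s>0$. Along every sequence of equilibria with $n\to\infty$, the following hold, uniformly across firms.
\begin{enumerate}
\item[(i)] Each firm charges a regular price $\rho_n+o(1)$, except that with probability $(s+o(1))/\rho_n$ it holds a sale at prices within $o(1)$ of $p_M$. Its mean price is $\rho_n-s+o(1)$.
\item[(ii)] Industry profit tends to $k\pi_M$, and
\[
\rho_nQ\to k\,S(p_M)\,(p_M+s),\qquad \rho_n\,CS\to k\,\big[s\,C(p_M)+\mu\pi_M\big].
\]
\item[(iii)] Let $k=1$, and let $W$ and $W'$ be total surplus in any equilibria with search costs $s$ and $s'$. Then $\rho_n(W'-W)\to(s'-s)\,C(p_M)$.
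\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:collapse}, $\gamma_n=nQ/(n-k)\to0$. A consumer buys whenever some rival of $i$ offers positive effective surplus, so $\Pr(V_i>0)\le\gamma_n$. Making one more rival an initial firm only lowers effective prices, so $\Pr(U_i>0)\le\Pr(V_i>0)$. Hence $\E S(x+U_i)$ and $\E S(x+V_i)$ both lie between $(1-\gamma_n)S(x)$ and $S(x)$, for all $i$ and $x$. The mass of switchers at prices up to $r_i$ is therefore
\begin{equation}\label{bi}
b_i=(1+o(1))\,\frac nk\,S(r_i),
\end{equation}
and equilibrium profit satisfies $\pi_i\ge(1-\gamma_n)\pi_M$.

(i) By \eqref{sales}, $b_i\le\varphi(0)$, so $r_i\to\infty$ uniformly. By \eqref{dec}, no firm then prices above $r_i$, and its mean price is $r_i-s$. Any price $q<r_i$ in the support satisfies $\pi_i\le q\varphi(q)$ by Lemma~\ref{lem:holdup}. Since $f$ has exponentially decaying tails, all such prices lie below a constant $K$ for large $n$. At least one exists by \eqref{res}, and each satisfies
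\[
r_ib_i\le\pi_i\le qS(q)+Kb_i\le\pi_M+Kb_i .
\]
It follows that $b_i\to0$, $\pi_i\to\pi_M$ and $qS(q)\to\pi_M$. So these prices tend to $p_M$.

Let $\varepsilon_i=\Pr(P_i<r_i)$. Equation \eqref{res} becomes $\varepsilon_i(r_i-p_M+o(1))=s$, so $\varepsilon_i\to0$ and $r_i$ is in the support. Then \eqref{bi} gives $\pi_i=(1+o(1))\frac nk r_iS(r_i)$, that is,
\[
\frac{r_iS(r_i)}{\rho_nS(\rho_n)}\to1 .
\]
The derivative of $\log(xS(x))$ is $1/x-h(x)$, which is negative and bounded away from zero for large $x$. Hence $r_i-\rho_n\to0$. This proves (i) and also gives
\begin{equation}\label{Sr}
S(r_i)=(1+o(1))\,\frac{k\pi_M}{n\rho_n}.
\end{equation}

(ii) Industry profit is $\frac kn\sum_i\pi_i\to k\pi_M$. All prices in the support earn $\pi_i$, so $Q=\frac kn\sum_i\pi_i\,\E(1/P_i)$. By (i), $\rho_n\E(1/P_i)\to1+s/p_M$, which gives the limit of $\rho_nQ$.

Conditional on whether $i$ is an initial firm, $v_i-e_i$ is independent of the rivals' offers. With probability at least $1-\gamma_n$, no such offer is positive. Thus $CS$ lies between $1-\gamma_n$ and $1$ times
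\[
\sum_i\E(v_i-e_i)^+=\sum_i\left[\frac kn\,\E C(P_i)+\frac{n-k}{n}\,C(r_i)\right].
\]
Now $C(r_i)=(\mu+o(1))S(r_i)$. So (i) and \eqref{Sr} give the limit of $\rho_nCS$.

(iii) For $k=1$, the cdf of $U_i$ at $u\ge0$ is $\prod_{j\ne i}F(r_j+u)$. Use primes for the equilibrium at $s'$. Since $f$ is eventually decreasing, the cdfs of $U_i$ and $U_i'$ differ by at most $\sum_j|S(r_j)-S(r_j')|$. This is $o(1/\rho_n)$ by \eqref{Sr}. So $\E S(q+U_i)$ and $\E S(q+U_i')$ differ by $o(1/\rho_n)$, uniformly in $q$. Likewise $b_i-b_i'=o(1/\rho_n)$ by \eqref{bi} and \eqref{Sr}. In both equilibria, profit is the maximum of $q\,[\E S(q+U_i)+b_i]$ over a common interval $[0,K]$. Hence $\pi_i-\pi_i'=o(1/\rho_n)$, and (iii) follows from (ii).
\end{proof}

Thus, for any $s<s'$ and all large $n$, every equilibrium at $s'$ has lower mean prices, more trade and more consumer surplus than every equilibrium at $s$. With one free price it also has more total surplus. No convexity of demand is needed for this comparison. With $k=1$, the whole industry ends up earning what a monopolist with one product would earn, while selling to almost nobody.

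\section{Extensions and generalisations}
\label{sec:ext}

Consumers need not know their tastes exactly. Suppose that seeing firm $i$'s price also reveals a taste shock $\xi_i$. The shocks are independent of everything else and identically distributed, with mean zero and $|\xi_i|\le\eta$. Theorem~\ref{thm:collapse} continues to hold if all search costs exceed $\eta$.

To see this, replace $P_i$ by $P_i-\xi_i$ in \eqref{res} and in the effective prices. At the lowest price $q_i$,
\[
\E(q_i+\eta-P_i+\xi_i)^+\le\eta<s ,
\]
so $r_i(s)>q_i+\eta$. Switchers are again unresponsive at $q_i$, and \eqref{sales} holds with $f$ replaced by the density of $v_i+\xi_i$. In the rest of the proof, take $\delta>\eta$. A cheap firm has $\Pr(P_i-\xi_i\le K)\ge\delta/(K+\eta)$, which bounds the number of cheap firms as before. For the other firms, use the deviation to $K-\eta$ in place of $K$, and the bound $\Pr(P_i-\xi_i\le K/2)\le2\delta/K$. Finally let $K\to\infty$ and $\delta\downarrow\eta$.

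The assumption that all search costs are positive is necessary for the collapse. Suppose a share $\lambda>0$ of consumers see all prices, as in \cite{stahl1989}, and let $Q_0$ be their probability of buying. Fix $p$ with $pS(p)>0$. Each firm can earn an unscaled profit of at least $\lambda pS(p)(1-Q_0)$. Industry profit is at most $\E\max_iv_i^+$, which is $o(n)$ because the mean is finite. Hence $Q_0\to1$. With unbounded valuations, trade therefore vanishes in large markets if and only if the search cost distribution has no atom at zero.

Bounded valuations fall outside Theorem~\ref{thm:collapse}. They do not in general restore competition, because under Condition C every price in the symmetric equilibrium is at least $p_M$, however many firms there are.

For a fixed number of firms, some restriction like Condition C is needed for prices to fall. Take $n=2$, $k=1$, valuations uniform on $[3,4]$ and a small common $s$. Suppose consumers expect the price $p=1/(1-s)$, so that $r=p+s$. For $q\le r$, demand is
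\[
1-\tfrac12\big[(1-r+q)^+\big]^2+\tfrac12(1-s)^2 .
\]
This is concave and nonincreasing, and the first-order condition holds at $q=p$. Above $r$, the elasticity of demand exceeds two wherever demand is positive. So $p$ is an equilibrium price, and it rises in $s$.

Two questions remain open for a fixed number of firms. One is whether the symmetric equilibrium is unique for every log-concave density. The other is whether asymmetric equilibria exist. Theorem~\ref{thm:large} shows that neither affects the leading terms in large markets with unbounded valuations.

\section{Discussion}
\label{sec:disc}

The model predicts a regular price that is also the highest price, interrupted by sales. Under Condition C, sales are more frequent where search is costlier, as long as they occur at all. The gap between the regular and the mean price equals the search cost. In such a market, the search cost can be read off price data alone.

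For policy, making prices easier to find is not a partial version of making them transparent. Under the assumptions of Theorem~\ref{thm:large}, full transparency keeps prices at or below $p_M$ by \eqref{dec}, so consumer surplus grows without bound as firms enter. With any fixed positive search cost, consumer surplus tends to zero. With one free price, a large market with search then yields less trade, less consumer surplus and less total surplus than one in which search is impossible.

What restores trade is a group of consumers who see all prices at no cost. A directory or search tool that only shortens the path to each hidden price works in the opposite direction, because it delivers more consumers who can be held up.

\end{document}
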